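\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rr}{range}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nx}{next}
\DeclareMathOperator{\id}{Id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title[Spacelike paths and shift automorphisms]{Spacelike paths and embeddings of shift automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Roush showed that the automorphism group of a full shift embeds in that of every infinite mixing shift of finite type. We consider the reverse problem. We show that if the matrix of an irreducible shift of finite type has only one positive eigenvalue, then its automorphism group embeds in that of the full two shift. In particular, the automorphism groups of the golden mean shift, of the $\beta$-shifts of finite type, and of the full shifts all have the same subgroups up to isomorphism. The proof reads a two dimensional spacetime along broken lines whose steps lie outside the light cone. The condition on eigenvalues is also necessary for our construction, and we leave the problem open when it fails.
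\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be an infinite mixing shift of finite type, and let $\Aut(X)$ be the group of homeomorphisms of $X$ commuting with $\sigma$. Beginning with Hedlund~\cite{H} and Boyle, Lind, and Rudolph~\cite{BLR}, much of the work on this group has concerned its subgroups. A basic theorem of Kim and Roush~\cite{KR} says that the automorphism group of any full shift embeds in $\Aut(X)$. All full shifts on at least two symbols therefore give the same class of subgroups. A good deal is known about this class: it is closed under free products~\cite{S1}, it has universal finitely generated members~\cite{S2}, and it includes groups with distortion elements~\cite{CS}.

The theorem of Kim and Roush leaves open whether there is an embedding in the other direction,
\begin{equation}\label{eq:problem}
\Aut(X)\hookrightarrow\Aut(\{0,1\}^\Z),
\end{equation}
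and hence whether the class of subgroups depends on $X$ at all. The usual restrictions on subgroups, residual finiteness and the complexity of the word problem (see~\cite{BLR,S3}), do not distinguish $X$ from a full shift. If the matrix defining $X$ has a single nonzero eigenvalue, then some power of $\sigma$ is conjugate to a full shift by the work of Williams~\cite{W}, and~\eqref{eq:problem} follows. As far as we know, no other case has been decided. The first example outside this class is the golden mean shift, consisting of the binary sequences with no two consecutive $1$'s.

We prove~\eqref{eq:problem} whenever the matrix defining $X$ has a single \emph{positive} eigenvalue (Theorem~\ref{thm:main}). Negative and nonreal eigenvalues are unrestricted. This settles the problem for the golden mean shift, for all $\beta$-shifts of finite type, and for all run length limited shifts. It does not settle it for every $X$. When there is a second positive eigenvalue we show that our construction cannot work (Proposition~\ref{prop:sharp}), and we do not know whether some other embedding exists.

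Our construction can be described in the framework of Cyr, Franks, and Kra~\cite{CFK}, which builds on Milnor~\cite{M} and on Boyle and Lind~\cite{BL}. They study an automorphism through its spacetime, use the light cone to locate expansive lines, and recode a two dimensional system so that an expansive line becomes the space direction. We consider a spacetime built from two copies of $X$, on which all of $\Aut(X)$ acts. Each rational line outside the light cone gives a shift of finite type with a faithful action of $\Aut(X)$, but a straight line never removes an eigenvalue. The main step is to use \emph{broken} lines, and to record the line as part of the configuration. The matrices belonging to the different steps are then added, and eigenvalues can cancel.

In \S\ref{sec:paths} we construct these shifts. We also allow a broken line to end, joining the two copies of $X$ at its ends. This device is the conveyor belt of Kim and Roush~\cite{KR}. In \S\ref{sec:spectrum} we choose the steps so as to remove all nonzero eigenvalues except one Galois orbit, and choose the ends so as to replace that orbit by a single integer. The idea of changing the nonzero spectrum by enlarging a nonnegative matrix comes from Boyle and Handelman~\cite{BH}; here the enlargement must also carry the group action. In \S\ref{sec:embedding} we deduce the embedding. For mixing $X$, we obtain an action on a full shift which changes the range of each automorphism by at most bounded factors.

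\section{Background}

\subsection{Shifts of finite type and automorphisms}
For a finite set $\Sigma$, the \emph{full shift} is $\Sigma^\Z$ with the map $(\sigma x)[i]=x[i+1]$, and a \emph{shift} is a closed $\sigma$-invariant subset of it. By the Curtis-Hedlund-Lyndon Theorem~\cite{H}, for each automorphism $\phi$ of a shift there is $R\geq0$ such that $\phi(x)[0]$ is determined by $x[-R,R]$. The least such $R$ is denoted $\rr(\phi)$. As in~\cite{CFK}, we call $\phi$ \emph{range distorted} if $\rr(\phi^n)/n\to0$.

A square nonnegative integer matrix $B$ is the adjacency matrix of a finite directed graph. Its \emph{edge shift} $X_B$ is the set of bi-infinite paths in this graph. Every shift of finite type is conjugate to an edge shift, and the matrix can be taken irreducible if the shift is irreducible and primitive if the shift is mixing. The nonzero eigenvalues of $B$ are invariants of conjugacy. Grouping edges into blocks of length $m$ identifies $(X_B,\sigma^m)$ with $(X_{B^m},\sigma)$. We refer to~\cite{LM} for these facts and for Perron-Frobenius theory.

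We use the following theorem, due to Kim and Roush for shifts of finite type and to Salo for sofic shifts.

\begin{thm}[\cite{KR,S1}]\label{thm:KR}
The automorphism group of any full shift embeds in the automorphism group of any uncountable sofic shift.
\end{thm}

The next statement is an instance of the elementary equivalence of Williams~\cite{W}.

\begin{prop}\label{prop:rankone}
Let $B$ be a nonnegative integer matrix of size $m$ with $\det(I-tB)=1-nt$, where $n\geq1$. Then $(X_B,\sigma^m)$ is conjugate to the full shift on $n^m$ symbols.
\end{prop}

\begin{proof}
The characteristic polynomial of $B$ is $x^{m-1}(x-n)$, so $B^m$ has rank one. Its rows are nonnegative integer multiples of one nonnegative integer row vector $S$ with coprime entries. Thus $B^m=RS$ for a nonnegative integer column vector $R$, and $SR=\tr B^m=n^m$.

View $R$ as listing edges into an auxiliary vertex and $S$ as listing edges out of it. An edge of the graph of $B^m$ is then an $R$-edge followed by an $S$-edge. Given a bi-infinite path, pair each $S$-edge instead with the $R$-edge that follows it. This gives an arbitrary sequence of the $n^m$ loops of length two at the auxiliary vertex, and the regrouping is a conjugacy.
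\end{proof}

\noindent{\bf Standing assumption}: Until the end of \S\ref{sec:spectrum}, $A$ is a primitive nonnegative integer matrix indexed by a set $V$, its Perron eigenvalue is $\lambda>1$, and $X=X_A$. An \emph{$A$-path} is a finite path in the graph of $A$. We write $\Q_+$ for the nonnegative rationals.

\subsection{Spacetimes and light cones}
Let $\psi$ be an automorphism of an infinite shift $Z$. Its \emph{spacetime} is the set of colorings $(i,j)\mapsto\psi^j(z)[i]$ of $\Z^2$, for $z\in Z$. Let $W^+(j)$ be the least integer such that $z[0,\infty)$ determines $\psi^j(z)[W^+(j),\infty)$, and let $W^-(j)$ be the greatest integer such that $z(-\infty,0]$ determines $\psi^j(z)(-\infty,W^-(j)]$. The limits $\alpha^\pm=\lim_{j\to\infty}W^\pm(j)/j$ exist, and the lines $i=\alpha^\pm j$ bound the \emph{asymptotic light cone} of $\psi$. It is shown in~\cite[\S4]{CFK} that these two lines are nonexpansive, meaning that no strip around either of them determines the coloring. Lines which avoid both this cone and the corresponding cone for $\psi^{-1}$ are expansive. We need only one example, where everything can be seen directly.

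\begin{ex}\label{ex:spacetime}
Let $Z=X\times X$, with the second sequence written backwards, so that the shift on $Z$ is $\sigma\times\sigma^{-1}$. Let $\psi=\sigma\times\id$. In the coordinates $a=i+j$ and $b=i$, the spacetime of $\psi$ consists of the colorings
\[
(a,b)\mapsto\big(x[a],\,x'[-b]\big),\qquad x,x'\in X .
\]
The asymptotic light cone is $\{ab\leq0\}$. Call $(a,b)\in\Z^2$ \emph{spacelike} if $a,b\geq1$. Translation by a spacelike vector is the map $\sigma^a\times\sigma^{-b}$. One step in this direction reads $a$ edges of $x$ forwards and $b$ edges of $x'$ backwards, and so this map is conjugate to the edge shift of
\[
A^a\otimes(A^{T})^b .
\]
Each $\phi\in\Aut(X)$ acts on all of these shifts at once, as $\phi\times\phi$.
\end{ex}

\section{Spacelike paths}\label{sec:paths}

\subsection{Belt shifts}
We now read the spacetime of Example~\ref{ex:spacetime} along broken lines with spacelike steps. If the step $(a,b)$ is available in $m_{ab}$ copies, then the pairs consisting of a broken line and the symbols read along it form an edge shift. Its matrix is
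\[
N=\sum_{a,b}m_{ab}\,A^a\otimes(A^T)^b=M(A\otimes I,\,I\otimes A^T),
\]
where $M(x,y)=\sum m_{ab}x^ay^b$. The following definition adds ends to the broken lines and gaps between them. It is convenient to allow rational multiplicities and clear denominators afterwards.

\begin{defn}\label{def:data}
\emph{Belt data} consist of an integer $k\geq1$, numbers $w_1,\dots,w_k\in\Q_+$, and polynomials
\[
M(x,y)=\sum_{a,b\geq1}m_{ab}x^ay^b\neq0,\qquad c(x)=\sum_{\ell\geq1}c_\ell x^\ell
\]
with coefficients in $\Q_+$. The associated \emph{belt matrix} $B$ is indexed by the disjoint union of $V\times V$ and $\{1,\dots,k\}$. Its entries are
\begin{align*}
B\big((u,v),(u',v')\big)&=\textstyle\sum_{a,b}m_{ab}\,A^a(u,u')\,A^b(v',v),\\
B\big(k,(u,v)\big)&=c(A)(v,u),\\
B\big((u,u),1\big)&=1,\\
B(i,i+1)&=1\quad(1\leq i<k),\\
B(i,1)&=w_i\quad(1\leq i\leq k),
\end{align*}
and all other entries are zero. If $K\geq1$ is a common denominator of the $m_{ab}$, the $c_\ell$, and the $w_i$, then $Y=X_{KB}$ is called a \emph{belt shift}.
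\end{defn}

We name the edges of the graph of $KB$ as follows.
\begin{enumerate}
\item A \emph{step} from $(u,v)$ to $(u',v')$ is a tuple $(a,b,s;\gamma,\delta)$ with $1\leq s\leq Km_{ab}$. Here $\gamma$, the \emph{upper path}, is an $A$-path of length $a$ from $u$ to $u'$, and $\delta$, the \emph{lower path}, is an $A$-path of length $b$ from $v'$ to $v$.
\item A \emph{left end} from $k$ to $(u,v)$ is a tuple $(\ell,s;\gamma)$, where $1\leq s\leq Kc_\ell$ and $\gamma$ is an $A$-path of length $\ell$ from $v$ to $u$.
\item A \emph{right end} from $(u,u)$ to $1$ is a pair $(s;u)$ with $1\leq s\leq K$.
\item The edges between vertices in $\{1,\dots,k\}$ are \emph{idle}.
\end{enumerate}
The \emph{type} of a step or an end records which of the three kinds it is, together with the data before the semicolon. The type of an idle edge is the edge itself.

\subsection{The action of $\Aut(X)$}
Fix the sequence $\tau$ of types of some $y\in Y$. It prescribes the lengths of the $A$-paths carried by each $y[i]$, and all of these lengths are positive. A position in one of the paths carried by $y[i]$ is called a \emph{slot at $i$}. A point with type sequence $\tau$ labels each slot with an edge of the graph of $A$.

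We define the successor $\nx(p)$ of a slot $p$. If $p$ is not last in its path, then $\nx(p)$ is the following slot of that path. If $p$ is the last slot of a path at $i$, then $\nx(p)$ is the first slot of the path given by the following rules.
\begin{itemize}
\item An upper path at $i$ is followed by the upper path at $i+1$ if $y[i+1]$ is a step, and by the lower path at $i$ if $y[i+1]$ is a right end.
\item A lower path at $i$ is followed by the lower path at $i-1$ if $y[i-1]$ is a step, and by the path of $y[i-1]$ if this is a left end.
\item The path of a left end at $i$ is followed by the upper path at $i+1$ if $y[i+1]$ is a step, and by itself if $y[i+1]$ is a right end.
\end{itemize}
These cases are exhaustive, since only steps and right ends leave $V\times V$, and only steps and left ends enter it. For the same reason, every path follows exactly one path. Thus $\nx$ is a permutation of the slots which depends only on $\tau$. The successor and predecessor of a slot at $i$ lie at $i-1$, $i$, or $i+1$, and are determined by $\tau[i-1,i+1]$.

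\begin{lemma}\label{lem:labels}
The points of $Y$ with type sequence $\tau$ correspond bijectively to the labelings of the slots such that, for every slot $p$, the label of $p$ ends at the vertex where the label of $\nx(p)$ begins.
\end{lemma}

\begin{proof}
At slots which are not last in their paths, the condition says that the labels form $A$-paths. These paths determine every step and left end, together with its vertices in $V\times V$.

Suppose that $y[i]$ is a step or a left end, with terminal vertex $(u,v)$. If $y[i+1]$ is a step, then two of the remaining conditions concern the pair $i,i+1$. They say that the upper path at $i+1$ begins at $u$ and that the lower path at $i+1$ ends at $v$, that is, that $y[i+1]$ begins at $(u,v)$. If $y[i+1]$ is a right end, then one condition concerns this pair, and it says that $u=v$. The right end is then determined by $u$ and its type. This accounts for all the conditions. The other vertices visited by $y$ lie in $\{1,\dots,k\}$ and are determined by $\tau$.
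\end{proof}

\begin{prop}\label{prop:action}
For every belt shift $Y$, there are an injective homomorphism $\Psi\colon\Aut(X)\to\Aut(Y)$ and an integer $a\geq1$ such that
\[
a^{-1}\rr(\phi)-1\leq\rr(\Psi(\phi))\leq\rr(\phi)+1
\]
for all $\phi\in\Aut(X)$.
\end{prop}

\begin{proof}
Let $y\in Y$. For each slot $p$, let $x_p[j]$ be the label of $\nx^j(p)$, for $j\in\Z$. By Lemma~\ref{lem:labels} we have $x_p\in X$, and by definition $x_{\nx(p)}=\sigma x_p$.

Given $\phi\in\Aut(X)$, keep the type sequence of $y$ and give each slot $p$ the new label $\phi(x_p)[0]$. The new label of $\nx^j(p)$ is $\phi(\sigma^jx_p)[0]=\phi(x_p)[j]$, and so the new sequence read from $p$ is $\phi(x_p)$. Since this lies in $X$, Lemma~\ref{lem:labels} shows that the new labels define a point $\Psi(\phi)(y)\in Y$. The same formula shows that $\Psi(\phi\phi')=\Psi(\phi)\Psi(\phi')$ and $\Psi(\id)=\id$. The construction commutes with the shift on $Y$.

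Let $R=\rr(\phi)$. If $p$ is a slot at $i$, then $x_p[-R,R]$ is determined by $y[i-R,i+R]$. The edge $\Psi(\phi)(y)[0]$ is determined by its type and the new labels at $0$ or, for a right end, at $-1$. Hence $\Psi(\phi)$ is a block code of range at most $R+1$, and so it is an automorphism.

For the remaining assertions we use a straight line. Fix a type $(a,b,s)$ of step. For $x,x'\in X$, define $y_{x,x'}\in Y$ by
\[
y_{x,x'}[i]=\big(a,b,s;\ x[ai,\,ai+a-1],\ x'[-bi,\,-bi+b-1]\big).
\]
Then $\Psi(\phi)(y_{x,x'})=y_{\phi(x),\phi(x')}$, and so $\Psi$ is injective. If $\Psi(\phi)$ has range $R'$, then holding $x'$ fixed we see that $\phi(x)[0]$ is determined by $x[-aR',aR'+a-1]$. Thus $R\leq a(R'+1)$.
\end{proof}

\section{The spectrum of a belt shift}\label{sec:spectrum}

This section is devoted to Theorem~\ref{thm:spectrum}, which says that if $\lambda$ is the only positive eigenvalue of $A$, then some belt matrix has only one nonzero eigenvalue.

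\subsection{The determinant}
In the next lemma, $\alpha$ and $\beta$ run over the eigenvalues of $A$, repeated according to algebraic multiplicity.

\begin{lemma}\label{lem:det}
Every belt matrix satisfies the identity of formal power series
\[
\det(I-tB)=\big(1-F(t)\big)\prod_{\alpha,\beta}\big(1-tM(\alpha,\beta)\big),
\]
where
\[
F(t)=\sum_{i=1}^kw_it^i+\sum_{j\geq0}t^{k+1+j}\sum_\alpha c(\alpha)M(\alpha,\alpha)^j .
\]
\end{lemma}

\begin{proof}
Let $B'$ be obtained from $B$ by deleting the row and column of the vertex $1$. Taking the Schur complement of $I-tB'$ gives
\[
\det(I-tB)=\det(I-tB')\,\big(1-G(t)\big),
\]
where the coefficient of $t^i$ in $G$ is the total weight of the first return loops of length $i$ at the vertex $1$.

The matrix $B'$ is block triangular. Its diagonal blocks are a nilpotent matrix indexed by $\{2,\dots,k\}$ and the matrix $N=M(A\otimes I,I\otimes A^T)$. Putting $A$ and $A^T$ in triangular form shows that the eigenvalues of $N$ are the numbers $M(\alpha,\beta)$. Hence $\det(I-tB')$ is the stated product.

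The first return loops which avoid $V\times V$ contribute $\sum_{i=1}^kw_it^i$ to $G$. Any other first return loop consists of $k-1$ idle edges, a left end, $j\geq0$ steps, and a right end. These loops have length $k+1+j$ and total weight
\[
\sum_{u,v,u'}c(A)(v,u)\,N^j\big((u,v),(u',u')\big).
\]
A monomial $x^ay^b$ in $M^j$ contributes its coefficient times
\[
\sum_{u,v,u'}c(A)(v,u)\,A^a(u,u')\,A^b(u',v)=\tr\big(c(A)A^{a+b}\big).
\]
The total weight is therefore $\tr\big(c(A)M(A,A)^j\big)=\sum_\alpha c(\alpha)M(\alpha,\alpha)^j$, and $G=F$.
\end{proof}

Both of the cancellations that we need can be seen in the smallest case.

\begin{ex}\label{ex:golden}
The golden mean shift has matrix $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, whose eigenvalues satisfy $\lambda\lambda'=-1$. Use the two steps $(1,1)$ and $(2,2)$, so that $M=xy+x^2y^2$. Then $M(\lambda,\lambda')=M(\lambda',\lambda)=0$, while $M(\lambda,\lambda)$ and $M(\lambda',\lambda')$ are $5\pm2\sqrt5$. The product in Lemma~\ref{lem:det} is $q(t)=1-10t+5t^2$.

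Take $k=1$, $w_1=0$, and $c=\frac54x^3$. The numbers $\tr(c(A)M(A,A)^j)$ begin with $5,50$ and satisfy the recurrence given by $q$. Hence $F=5t^2/q$ and
\[
\det(I-tB)=q(t)-5t^2=1-10t .
\]
Thus $4B$ is an integer matrix of size $5$ whose only nonzero eigenvalue is $40$.
\end{ex}

\subsection{The choice of steps}
For the rest of this section, assume that $\lambda$ is the only positive eigenvalue of $A$. Let $\lambda=\lambda_1,\lambda_2,\dots,\lambda_e$ be the Galois conjugates of $\lambda$. Since $\lambda$ is a simple root of the characteristic polynomial of $A$, so is each $\lambda_i$. For $i\geq2$, we have $0<|\lambda_i|<\lambda$ and $\lambda_i\notin(0,\infty)$.

We begin with a classical fact. Much more general results on positive polynomials in ideals are in Einsiedler and Tuncel~\cite{ET}.

\begin{lemma}\label{lem:root}
Every $\alpha\in\C\setminus(0,\infty)$ is a root of a nonzero real polynomial with nonnegative coefficients. If $\alpha\neq0$, the constant term can be taken to be positive.
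\end{lemma}

\begin{proof}
There is $j\geq1$ with $\operatorname{Re}(\alpha^j)\leq0$. Indeed, $j=1$ works unless $0<|\arg\alpha|<\pi/2$, and in that case we take the least $j$ with $j|\arg\alpha|\geq\pi/2$. The polynomial $x^{2j}-2\operatorname{Re}(\alpha^j)x^j+|\alpha|^{2j}$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:steps}
There is a polynomial $M$ as in Definition~\ref{def:data} such that, with $\theta_i=M(\lambda_i,\lambda_i)$:
\begin{enumerate}
\item\label{it:vanish} $M(\alpha,\beta)=0$ for each pair of eigenvalues of $A$ other than the pairs $(\lambda_i,\lambda_i)$.
\item\label{it:distinct} The numbers $\theta_1,\dots,\theta_e$ are distinct and nonzero, and $\theta_1>0$.
\item\label{it:dominant} We have $|\theta_i|<\theta_1$ for $i\geq2$, and $\prod_{i\geq2}(1-|\theta_i|/\theta_1)^{-1}\leq3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the finite set of pairs in~\eqref{it:vanish}. As $(\lambda,\lambda)\notin S$, each pair in $S$ has a coordinate outside $(0,\infty)$. Apply Lemma~\ref{lem:root} to that coordinate and take the product over $S$. This gives a nonzero real polynomial $f(x,y)$ with nonnegative coefficients which vanishes on $S$.

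Consider the vector space of polynomials which vanish on $S$ and involve only monomials occurring in $f$. The set $S$ consists of algebraic points and is invariant under the Galois group of $\overline\Q$ over $\Q$, so this space has a basis of rational polynomials. We can therefore approximate $f$ within this space by a rational polynomial $f_0$. If the approximation is close enough, then $f_0\neq0$ has coefficients in $\Q_+$.

For integers $\ell,s\geq1$, set
\[
M(x,y)=x^\ell\,y\,(x+s)\,f_0(x,y).
\]
This satisfies~\eqref{it:vanish}. The number $\theta_1$ is positive and the $\theta_i$ are its conjugates, so none is zero. Since $M/x^\ell$ has nonnegative coefficients,
\[
|\theta_i|/\theta_1\leq(|\lambda_i|/\lambda)^\ell .
\]
Thus we can fix $\ell$ so that~\eqref{it:dominant} holds for every $s$. As a function of $s$, the number $\theta_i$ is a polynomial of degree one with root $-\lambda_i$. These polynomials are pairwise different, and so~\eqref{it:distinct} holds for all but finitely many $s$.
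\end{proof}

\subsection{The choice of ends}
Fix $M$ and $\theta_1,\dots,\theta_e$ as in Lemma~\ref{lem:steps}. For $r\in\Q(\lambda)$, let $r_i$ denote the image of $r$ under the embedding which sends $\lambda$ to $\lambda_i$.

\begin{lemma}\label{lem:ends}
Let $r\in\Q(\lambda)$ be positive. For all sufficiently large $k$, there is a polynomial $c_*$ with coefficients in $\Q_+$ such that $c_*(\lambda_i)=r_i\theta_1^k(\theta_i/\theta_1)^k=r_i\theta_i^k$ for $1\leq i\leq e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:root}, some real polynomial with nonnegative coefficients and positive constant term vanishes at $\lambda_2,\dots,\lambda_e$. Multiply it by $1+x+\dots+x^j$ for a large $j$ and normalize. We obtain a polynomial $g$ of degree $D\geq e$, all of whose $D+1$ coefficients are positive, with $g(\lambda)=1$ and $g(\lambda_i)=0$ for $i\geq2$.

Let $g_k$ be the polynomial of degree less than $e$ with
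\[
g_k(\lambda)=0,\qquad g_k(\lambda_i)=\frac{r_i}{r}\Big(\frac{\theta_i}{\theta_1}\Big)^k\quad(i\geq2).
\]
It is real, because these conditions are invariant under complex conjugation, and its coefficients tend to zero as $k\to\infty$. For large $k$, the polynomial $r\theta_1^k(g+g_k)$ therefore has $D+1$ positive coefficients, and it takes the required values at all the $\lambda_i$.

Since $r\theta_1^k\in\Q(\lambda)$, some rational polynomial of degree less than $e$ takes the same values. The difference of the two polynomials is the minimal polynomial of $\lambda$ times a real polynomial of degree at most $D-e$. Replacing this last factor by a nearby rational polynomial of degree at most $D-e$ produces $c_*$.
\end{proof}

\begin{thm}\label{thm:spectrum}
If $\lambda$ is the only positive eigenvalue of $A$, then there are a belt matrix $B$ and a positive integer $n$ such that $\det(I-tB)=1-nt$.
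\end{thm}

\begin{proof}
By part~\eqref{it:vanish} of Lemma~\ref{lem:steps} and the simplicity of the $\lambda_i$, the product in Lemma~\ref{lem:det} is
\[
q(t)=\prod_{i=1}^e(1-\theta_it)\in\Q[t].
\]
We must choose the remaining data so that $1-F(t)=(1-nt)/q(t)$.

Write $1/q(t)=\sum_{j\geq0}h_jt^j$. Then $h_j/\theta_1^j$ is the sum of the coefficients of $1,z,\dots,z^j$ in the series
\[
\prod_{i\geq2}\big(1-\theta_iz/\theta_1\big)^{-1}.
\]
This series has constant term $1$. By part~\eqref{it:dominant} of Lemma~\ref{lem:steps}, the absolute values of its other coefficients sum to at most $1/2$. Hence
\[
\tfrac12\theta_1^j\leq h_j\leq\tfrac32\theta_1^j\qquad(j\geq0).
\]
Fix an integer $n\geq3\theta_1$ and put $w_j=nh_{j-1}-h_j$ for all $j\geq1$. Then $w_j\in\Q_+$ and
\begin{equation}\label{eq:target}
1-\sum_{j\geq1}w_jt^j=\frac{1-nt}{q(t)} .
\end{equation}

Let $\chi(x)=\prod_i(x-\theta_i)\in\Q[x]$. Its roots are distinct and nonzero, so partial fractions give $h_j=\sum_i\theta_i^{j+e-1}/\chi'(\theta_i)$ for $j\geq0$. It follows that
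\begin{equation}\label{eq:w}
w_j=\sum_{i=1}^er_i\theta_i^j\quad(j\geq1),\qquad\text{where }\ r=\frac{(n-\theta_1)\theta_1^{e-2}}{\chi'(\theta_1)}\in\Q(\lambda).
\end{equation}
Since $\theta_1$ is simple and is the largest real root of the monic polynomial $\chi$, we have $\chi'(\theta_1)>0$. Thus $r>0$.

Choose $k\geq1$ and $c_*$ by Lemma~\ref{lem:ends}, and put $c(x)=c_*(x)M(x,x)$. This polynomial has coefficients in $\Q_+$ and no constant term. Together with $M$ and $w_1,\dots,w_k$, it gives belt data. If $\alpha$ is an eigenvalue of $A$ other than the $\lambda_i$, then $M(\alpha,\alpha)=0$ and so $c(\alpha)=0$. By~\eqref{eq:w}, for every $j\geq0$,
\[
\sum_\alpha c(\alpha)M(\alpha,\alpha)^j=\sum_{i=1}^er_i\theta_i^{k+1+j}=w_{k+1+j}.
\]
Thus $F(t)=\sum_{j\geq1}w_jt^j$, and the theorem follows from~\eqref{eq:target} and Lemma~\ref{lem:det}.
\end{proof}

\section{Embedding in the full shift}\label{sec:embedding}

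\subsection{The embedding theorem}
We now drop the assumption that $A$ is primitive.

\begin{thm}\label{thm:main}
Let $A$ be an irreducible nonnegative integer matrix with Perron eigenvalue $\lambda>1$, and assume that $A$ has no other positive eigenvalue. Then $\Aut(X_A)$ and $\Aut(\{0,1\}^\Z)$ embed in each other.

If $A$ is primitive, then moreover there are a finite set $\Sigma$, an injective homomorphism $\Phi\colon\Aut(X_A)\to\Aut(\Sigma^\Z)$, and a constant $C$ such that
\[
C^{-1}\rr(\phi)-C\leq\rr(\Phi(\phi))\leq C\rr(\phi)+C
\]
for all $\phi$. In particular, $\Phi(\phi)$ is range distorted if and only if $\phi$ is.
\end{thm}

\begin{proof}
Suppose first that $A$ is primitive. Take $B$ and $n$ from Theorem~\ref{thm:spectrum}, and let $Y=X_{KB}$ be a corresponding belt shift. Then $\det(I-tKB)=1-Knt$. By Proposition~\ref{prop:rankone}, some power $(Y,\sigma^m)$ is conjugate to a full shift $\Sigma^\Z$. Using Proposition~\ref{prop:action}, define $\Phi$ to be the composition
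\[
\Aut(X_A)\xrightarrow{\ \Psi\ }\Aut(Y,\sigma)\subset\Aut(Y,\sigma^m)\cong\Aut(\Sigma^\Z).
\]
If an automorphism of $Y$ has range $R$, and has range $R'$ after the edges are grouped into blocks of length $m$, then $R'\leq R\leq m(R'+1)$. A fixed conjugacy changes ranges by a bounded amount. Thus the estimate for $\Phi$ follows from the estimate for $\Psi$.

Now suppose that $A$ has period $p$. Then $(X_A,\sigma^p)$ is the disjoint union of $p$ conjugate copies of $X_{A_0}$, where $A_0$ is a primitive diagonal block of $A^p$. A positive eigenvalue of $A_0$ has the form $\alpha^p$ for an eigenvalue $\alpha$ of $A$, and so $\alpha/|\alpha|$ is a $p$-th root of unity. The spectrum of $A$ is invariant under multiplication by such roots. Hence $|\alpha|$ is an eigenvalue of $A$, which forces $\alpha^p=\lambda^p$. By the primitive case, $\Aut(X_{A_0})$ embeds in $\Aut(\Sigma^\Z)$ for some $\Sigma$ with at least two elements.

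An automorphism of $(X_A,\sigma^p)$ permutes its $p$ irreducible components, and therefore
\[
\Aut(X_A)\subset\Aut(X_A,\sigma^p)\cong\Aut(X_{A_0})^p\rtimes S_p\hookrightarrow\Aut(\Sigma^\Z)^p\rtimes S_p .
\]
The last group acts faithfully by automorphisms on the full shift $(\Sigma^p)^\Z$, with $S_p$ permuting the $p$ coordinates.

In both cases $\Aut(X_A)$ embeds in the automorphism group of a full shift. Theorem~\ref{thm:KR} embeds the latter in $\Aut(\{0,1\}^\Z)$, and it also embeds $\Aut(\{0,1\}^\Z)$ in $\Aut(X_A)$.
\end{proof}

The result passes to sofic shifts through the Fischer cover, which is the edge shift of the minimal right resolving presentation.

\begin{cor}\label{cor:sofic}
Let $Z$ be an infinite irreducible sofic shift whose Fischer cover has a matrix with only one positive eigenvalue. Then a group embeds in $\Aut(Z)$ if and only if it embeds in $\Aut(\{0,1\}^\Z)$.
\end{cor}

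\begin{proof}
By a theorem of Krieger~\cite{K}, every automorphism of $Z$ lifts to a unique automorphism of the Fischer cover. Uniqueness makes the lifting a homomorphism, and it is injective because the covering map is onto. Now apply Theorems~\ref{thm:main} and~\ref{thm:KR}.
\end{proof}

\begin{exs}~
\begin{enumerate}
\item Suppose that $A$ is irreducible with $\lambda>1$, and that some vertex lies on every cycle of its graph. Then $\det(I-tA)=1-\sum_jf_jt^j$, where $f_j$ counts the first return loops of length $j$ at that vertex. This polynomial is strictly decreasing on $(0,\infty)$, so Theorem~\ref{thm:main} applies. The standard graphs of the $\beta$-shifts of finite type and of the $(d,k)$ run length limited shifts, with $d<k<\infty$, have such a vertex.
\item The theorem applies to every irreducible $2\times2$ matrix with $\lambda>1$ and $\det A\leq0$.
\item The Fischer cover of the even shift has the matrix of Example~\ref{ex:golden}, so Corollary~\ref{cor:sofic} applies to the even shift.
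\end{enumerate}
\end{exs}

Salo~\cite{S2} showed that $\Aut(\{0,1\}^\Z)$ has a finitely generated subgroup containing a copy of each of its finitely generated subgroups. This property is shared by groups which embed in each other. It therefore holds for all the automorphism groups in Theorem~\ref{thm:main} and Corollary~\ref{cor:sofic}.

\subsection{A converse to Theorem~\ref{thm:spectrum}}
The hypothesis on eigenvalues describes exactly when a belt matrix with a single nonzero eigenvalue exists.

\begin{prop}\label{prop:sharp}
Suppose that $A$ is primitive and has an eigenvalue $\mu$ with $0<\mu<\lambda$. Then no belt matrix $B$ satisfies $\det(I-tB)=1-nt$ for any $n$.
\end{prop}

\begin{proof}
Choose a positive column vector $\rho$ and a nonzero real row vector $\eta$ with $A\rho=\lambda\rho$ and $\eta A=\mu\eta$. Since $\mu\neq\lambda$, we have $\eta\rho=0$, and so $\eta$ has entries of both signs. Define $\xi(u,v)=\rho(u)\eta(v)$ on $V\times V$, and put $\xi=0$ on $\{1,\dots,k\}$.

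On $V\times V$ we have $B\xi=M(\lambda,\mu)\xi$. At the vertex $k$,
\[
(B\xi)(k)=\eta\,c(A)\,\rho=c(\lambda)\,\eta\rho=0,
\]
and $B\xi$ also vanishes at the vertices $i<k$. Thus $\xi$ is an eigenvector of $B$ with entries of both signs, and its eigenvalue $M(\lambda,\mu)$ is positive.

If $\det(I-tB)=1-nt$, then some power of $B$ has rank at most one. Every eigenvector with a nonzero eigenvalue is then a multiple of a column of this power. As these columns are nonnegative, we have a contradiction.
\end{proof}

Proposition~\ref{prop:sharp} concerns only belt shifts, and it does not rule out an abstract embedding. We close with the case of~\eqref{eq:problem} that remains.

\begin{question}
Let $A$ be primitive with at least two distinct positive eigenvalues. Does $\Aut(X_A)$ embed in $\Aut(\{0,1\}^\Z)$? In particular, does it do so for $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, the square of the golden mean matrix?
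\end{question}

\end{document}
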